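\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
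\newcommand{\ud}{\underline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{K-stability for models and section counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chi Li's positive intersection formulas for the non-Archimedean Monge-Amp\`ere measure and Mabuchi functional of a big model $(\mcX,\mcL)$. Both come from one elementary count: twisting $k\mcL$ by a fixed divisor $D$ changes the number of sections by $(\la\mcL^n\ra\cdot D)\,k^n/n!+o(k^n)$. The proof does not use the theory of restricted volumes, augmented base loci, Morse inequalities, the orthogonality or differentiability theorems, or dual complexes.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

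Throughout, $X$ is a complex projective manifold of dimension $n\ge1$ and $L$ is an ample line bundle on it. The Yau-Tian-Donaldson conjecture relates constant scalar curvature K\"ahler metrics in $c_1(L)$ to the K-stability of $(X,L)$. Chi Li \cite{Li20} showed that such a metric exists when $(X,L)$ is uniformly K-stable for \emph{models}, that is, for test configurations whose line bundle need not be semiample. In \cite{Li21} he expressed the invariants of a model in algebraic terms, as follows. The terminology is explained in section \ref{sec-prel}.

\begin{thm}[{\cite[Theorem 1.1]{Li21}}]\label{thm-main}
Let $(\mcX,\mcL)$ be a normal big model of $(X,L)$, with compactification $(\bar\mcX,\bar\mcL)$ and non-Archimedean psh metric $\phi_{(\mcX,\mcL)}$.
\begin{enumerate}[(i)]
\item Write $\mcX_0=\sum_{i=1}^Ib_iE_i$ and let $x_i\in X^\NA$ be the Shilov point of $E_i$. Then
\begin{equation}\label{eq-MA}
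\MA^\NA(\phi_{(\mcX,\mcL)})=\sum_{i=1}^I b_i\left(\la\bar\mcL^n\ra\cdot E_i\right)\delta_{x_i}.
\end{equation}
\item The non-Archimedean Mabuchi functional satisfies
\begin{equation}\label{eq-M}
\bfM^\NA(\mcX,\mcL)=\la\bar\mcL^n\ra\cdot\left(K^{\log}_{\bar\mcX/\bP^1}+\frac{\ud S}{n+1}\bar\mcL\right).
\end{equation}
\end{enumerate}
\end{thm}

This theorem enters the work of Boucksom-Jonsson \cite{BoJ25} and Trusiani \cite{Tru26} on the Yau-Tian-Donaldson conjecture. For big $L$, Dervan-Reboulet \cite{DR26} adopt \eqref{eq-MA} as a definition.

Li's proof retracts the measure to dual complexes, bounds each atom from below by a restricted volume, and compares total masses. It relies on three theorems about restricted volumes: their Fujita approximation \cite[Theorem 2.13]{ELMNP09}, their vanishing on components of the augmented base locus \cite[Theorem C]{ELMNP09}, and their equality with positive intersection numbers \cite[Theorem B]{BFJ09}. Part (ii) also needs Fujita's theorem and the orthogonality theorem of \cite{BDPP13}. Mesquita-Piccione and Witt Nystr\"om \cite{MW25} prove a K\"ahler version of (i) along the same lines, obtaining the total mass from the differentiability of the volume. The support of such measures is also studied in \cite[section 8]{BFJ15} and \cite{BoJ21}, by methods that rest on orthogonality.

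We use none of these results. Instead we prove directly that, for any divisor $D$ on a resolution of $\bar\mcX$,
\begin{equation}\label{eq-intro}
h^0(k\bar\mcL+D)-h^0(k\bar\mcL)=\left(\la\bar\mcL^n\ra\cdot D\right)\frac{k^n}{n!}+o(k^n).
\end{equation}
If $D$ is effective and exceptional over $\bar\mcX$, the left-hand side is zero, and this leads to (i). If $D$ is a multiple of $\bar\mcL$, the left-hand side telescopes, and this leads to (ii).

The proof of \eqref{eq-intro} uses Serre vanishing, asymptotic Riemann-Roch and Kodaira's lemma. Its one further input is that the metrics defining $\phi_{(\mcX,\mcL)}$ converge uniformly \cite{BFJ16}. That fact belongs to the construction of $\phi_{(\mcX,\mcL)}$ as a continuous psh metric, and Li's proof starts from it too.

Squeezing the sections of a big line bundle between those of two nef ones is an idea from the proofs of Fujita approximation in \cite{DEL00} and \cite[Theorem 2.13]{ELMNP09}. Testing the measure against model functions follows \cite{BFJ15}. When $-D$ is a prime divisor, \eqref{eq-intro} is known from \cite{BFJ09,ELMNP09}. The simplification is the remark that the easiest case, where $-D$ is very ample, implies \eqref{eq-intro} for every $D$ by monotonicity. Sections then never have to be restricted to the components $E_i$, which may lie in the base locus.

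The paper is organized as follows. Section \ref{sec-prel} fixes the definitions and states the facts we quote. Section \ref{sec-proof} proves Theorem \ref{thm-main}. Section \ref{sec-res} notes that, for big models, two of the theorems on restricted volumes mentioned above follow at once from \eqref{eq-intro}. The appendix recalls the short proof of the uniform convergence.

\section{Preliminaries}\label{sec-prel}

\subsection{Models and their non-Archimedean metrics}\label{sec-model}

A \emph{model} of $(X,L)$ is a flat projective $\bC^*$-equivariant family $\pi:(\mcX,\mcL)\to\bC$, with $\mcL$ a $\bQ$-line bundle, which is equivariantly identified with $(X,L)\times\bC^*$ over $\bC^*$. We always compactify it over $\bP^1$ by a trivial fibre at $\infty$, and drop the bars. The model is \emph{big} if $\mcL$ is big and, for all sufficiently divisible $m$, the base ideal $\fb_m$ of $|m\mcL|$ coincides with the $\pi$-relative base ideal. In particular $\fb_m$ is trivial away from $\mcX_0$.

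Fix a normal big model $(\mcX,\mcL)$. Fix also $r\ge1$ such that $r\mcL$ is a line bundle and the above holds for all positive multiples $m$ of $r$. \emph{The letters $k$ and $m$ always denote positive multiples of $r$.}

A \emph{modification} is a normal projective variety with a birational morphism to $\mcX$. Any two are dominated by a third. Passing to a higher modification changes neither intersection numbers nor, by normality, the sections of a line bundle, so we omit pullbacks from the notation. A \emph{resolution} is a smooth model with equivariant birational morphisms to $\mcX$ and to $X\times\bP^1$. Every model is dominated by a resolution.

Let $\mcX_m$ be the normalized blowup of $\fb_m$. Write $\fb_m\cdot\mcO_{\mcX_m}=\mcO_{\mcX_m}(-mF_m)$ and set $\mcL_m=\mcL-F_m$. Then $F_m$ is effective and supported on the central fibre, and
\begin{equation}\label{eq-free}
m\mcL_m\ \text{is globally generated},\qquad h^0(m\mcL_m)=h^0(m\mcL).
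\end{equation}
The test configuration $(\mcX_m,\mcL_m)$ defines a metric $\phi_m$ on $L^\NA$, and by definition
\[
\phi:=\phi_{(\mcX,\mcL)}=\lim_{m\to\infty}\phi_m=\sup_m\phi_m .
\]
By \cite[Theorem 8.5]{BFJ16} the convergence is uniform on $X^\NA$; see also appendix \ref{sec-app}.

We use the following basic facts and definitions from \cite{BHJ17,BoJ18}. As in \cite{Li21}, Monge-Amp\`ere measures have total mass $L^n$.
\begin{enumerate}[(a)]
\item Let $\mcY$ be a normal model with $\mcY_0=\sum_Eb_EE$. The Shilov point $x_E\in X^\NA$ is the restriction of $b_E^{-1}\ord_E$ to $\bC(X)$. If $\mcY$ is a resolution, a $\bQ$-divisor $D$ supported on $\mcY_0$ defines a \emph{model function} $f_D$ on $X^\NA$. It is unchanged by pulling back $D$, and
\[
D=\sum_Eb_E\,f_D(x_E)\,E .
\]
Model functions are dense in $C^0(X^\NA)$, and $\phi_k-\phi_m=f_{F_m-F_k}$.

\item The Monge-Amp\`ere measure, the Ricci energy $\bfR^\NA=(\bfE^{K_X})^\NA$ and the energy of $\phi_m$ are given by
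\[
\int f_D\,\MA^\NA(\phi_m)=\mcL_m^n\cdot D,\qquad
\bfR^\NA(\phi_m)=\mcL_m^n\cdot K_X,\qquad
\bfE^\NA(\phi_m)=\frac{\mcL_m^{n+1}}{n+1}.
\]
These three quantities are continuous under uniform limits of psh metrics.

\item Let $A_X$ be the log discrepancy and $\ud S=-nK_X\cdot L^{n-1}/L^n$. Then
\[
\bfM^\NA(\mcX,\mcL)=\bfH^\NA(\phi)+\bfR^\NA(\phi)+\ud S\,\bfE^\NA(\phi),\qquad
\bfH^\NA(\phi)=\int A_X\,\MA^\NA(\phi).
\]

\item For a normal model $\mcY$ put $K^{\log}_{\mcY/\bP^1}=K_{\mcY/\bP^1}+\mcY_0^{\red}-\mcY_0$. On a resolution, the identity $A_{X\times\bP^1}(\ord_E)=b_E(A_X(x_E)+1)$ gives
\[
K^{\log}_{\mcY/\bP^1}=K_X+\sum_Eb_E\,A_X(x_E)\,E .
\]
\end{enumerate}

Choose rational numbers $\epsilon_m\ge\sup(\phi-\phi_m)$ tending to $0$. Then $\phi_k-\phi_m\le\epsilon_m$, so by (a)
\begin{equation}\label{eq-unif}
F_k-F_m+\epsilon_m\mcX_0\ \ge\ 0\qquad\text{for all }k,m .
\end{equation}
The $\bQ$-line bundle
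\[
\mcP_m:=\mcL_m+\epsilon_m\mcX_0
\]
is nef, and the divisor in \eqref{eq-unif} represents $\mcP_m-\mcL_k$. Hence
\begin{equation}\label{eq-squeeze}
k\mcP_m-k\mcL_k\ \text{has a nonzero section whenever } m\mid k \text{ and } k\epsilon_m\in\bZ .
\end{equation}

\subsection{Positive intersection products}\label{sec-pos}

\begin{defn}[\cite{BDPP13,BFJ09}]\label{def-pos}
For an ample line bundle $H$ on a modification $\mcY$, set
\[
\la\mcL^n\ra\cdot H=\sup_A\,A^n\cdot H,
\]
where $A$ runs over the nef $\bQ$-line bundles on modifications dominating $\mcY$ such that $\mcL-A$ is $\bQ$-linearly equivalent to an effective divisor. The product is extended by linearity to all $\bQ$-line bundles on $\mcY$.
\end{defn}

Additivity in $H$ and independence of $\mcY$ are well known, and the proof of Proposition \ref{prop-count} gives them again. The supremum may be taken over ample $A$ only. Indeed, $A$ can be replaced by $(1-\delta)A+\delta A_0$ with $\delta\to0$, where $A_0$ is ample and $\mcL-A_0$ is big.

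When $\mcX$ is singular, $E_i$ and $K^{\log}_{\mcX/\bP^1}$ are only Weil divisors. The product of $\la\mcL^n\ra$ with a Weil divisor on $\mcX$ means its product with the strict transform on a resolution. Corollary \ref{cor-exc} shows that this is unambiguous.

Besides Serre vanishing we need two textbook facts \cite[1.4.41, 2.2.6]{Laz04}. \emph{Asymptotic Riemann-Roch}: a nef line bundle $P$ on a projective variety of dimension $d$ satisfies $h^0(jP)=P^d\,j^d/d!+O(j^{d-1})$. \emph{Kodaira's lemma}: if $B$ is big and $H$ is effective, then $jB-H$ has a nonzero section for some $j>0$.

\section{Section counting and the positive intersection formula}\label{sec-proof}

For line bundles $B$ and $H$ on a modification, put
\[
\Delta_H(B)=h^0(B)-h^0(B-H).
\]
For any $S\in|H|$, this is the rank of the restriction map $H^0(B)\to H^0(S,B|_S)$.

\begin{lem}\label{lem-mono}
Suppose that $H$ is globally generated and that $B'-B$ has a nonzero section $s$. Then $\Delta_H(B)\le\Delta_H(B')$, with equality if $h^0(B)=h^0(B')$.
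\end{lem}

\begin{proof}
Choose $S\in|H|$ with no component in common with $\dv(s)$. Multiplication by $s$ induces a map
\[
H^0(B)/H^0(B-S)\longrightarrow H^0(B')/H^0(B'-S).
\]
It is injective, because $\dv(\sigma)+\dv(s)\ge S$ forces $\dv(\sigma)\ge S$. It is surjective if $h^0(B)=h^0(B')$.
\end{proof}

\begin{prop}\label{prop-count}
For every line bundle $D$ on a modification $\mcY$,
\begin{equation}\label{eq-count}
\la\mcL^n\ra\cdot D=\lim_{m\to\infty}\mcL_m^n\cdot D=\lim_{k\to\infty}\frac{h^0(k\mcL+D)-h^0(k\mcL)}{k^n/n!}.
\end{equation}
\end{prop}

\begin{proof}
Let $H$ be very ample on $\mcY$ and put $a_k=n!\,k^{-n}\Delta_H(k\mcL)$. Since $r\mcL$ has a nonzero section, $\Delta_H(k\mcL)$ is nondecreasing in $k$ by Lemma \ref{lem-mono}. So $\liminf a_k$ and $\limsup a_k$ can be computed along the multiples of any fixed integer.

\emph{Lower bound.} Let $A$ be ample and as in Definition \ref{def-pos}. Take a general $S\in|H|$ on the modification where $A$ is ample. For large and divisible $k$ we have $H^1(kA-S)=0$, so by Lemma \ref{lem-mono}
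\[
\Delta_H(k\mcL)\ge\Delta_H(kA)=h^0(S,kA|_S)=(A^n\cdot H)\frac{k^n}{n!}+O(k^{n-1}).
\]

\emph{Upper bound.} Fix $m$, and take a general $S\in|H|$ on a fixed modification dominating $\mcY$ and $\mcX_m$. For divisible $k$, Lemma \ref{lem-mono} with \eqref{eq-free} and \eqref{eq-squeeze} gives
\[
\Delta_H(k\mcL)=\Delta_H(k\mcL_k)\le\Delta_H(k\mcP_m)\le h^0(S,k\mcP_m|_S)=(\mcP_m^n\cdot H)\frac{k^n}{n!}+O(k^{n-1}).
\]
The divisor $\mcX_0$ is linearly equivalent to the fibre over $\infty$, which meets neither $\mcX_0$ nor $F_m$. Hence $\mcP_m^n\cdot H=\mcL_m^n\cdot H+C\epsilon_m$, where $C=n\,\mcL^{n-1}\cdot\mcX_0\cdot H$ does not depend on $m$.

As $\mcL_m$ itself competes in Definition \ref{def-pos}, the two bounds yield
\[
\la\mcL^n\ra\cdot H\le\liminf_k a_k\le\limsup_k a_k\le\mcL_m^n\cdot H+C\epsilon_m\le\la\mcL^n\ra\cdot H+C\epsilon_m .
\]
Letting $m\to\infty$, we obtain
\begin{equation}\label{eq-H}
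\la\mcL^n\ra\cdot H=\lim_m\mcL_m^n\cdot H=\lim_k a_k .
\end{equation}

\emph{Arbitrary $D$.} Write $D=H_1-H_2$ with $H_1,H_2$ very ample. The first equality in \eqref{eq-count} follows from \eqref{eq-H} by linearity. For the second, note that
\[
h^0(k\mcL+D)-h^0(k\mcL)=\Delta_{H_1}(k\mcL+H_1)-\Delta_{H_2}(k\mcL+H_1).
\]
By Kodaira's lemma, $k_0\mcL-H_1$ has a nonzero section for some multiple $k_0$ of $r$. Lemma \ref{lem-mono} then gives
\[
\Delta_{H_j}(k\mcL)\le\Delta_{H_j}(k\mcL+H_1)\le\Delta_{H_j}((k+k_0)\mcL),\qquad j=1,2 .
\]
By \eqref{eq-H} both outer terms are $(\la\mcL^n\ra\cdot H_j)\,k^n/n!+o(k^n)$, which completes the proof.
\end{proof}

\begin{cor}\label{cor-exc}
Let $\nu:\mcY\to\mcX$ be a resolution. Then $\la\mcL^n\ra\cdot E=0$ for every $\nu$-exceptional prime divisor $E$. For a $\bQ$-divisor $D$ on $\mcY$, the number $\la\mcL^n\ra\cdot D$ depends only on $\nu_*D$, and not on $\mcY$.
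\end{cor}

\begin{proof}
Since $\mcX$ is normal, $h^0(k\mcL+E)=h^0(k\mcL)$ for all $k$, so \eqref{eq-count} gives the first claim. Two divisors with the same image in $\mcX$ differ by an exceptional divisor once they are pulled back to a common resolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}.(i)]
Let $f=f_D$ be a model function, with $D$ on a resolution $\mcY$. Using in turn (b), Proposition \ref{prop-count}, (a) and Corollary \ref{cor-exc}, we find
\begin{align*}
\int f\,\MA^\NA(\phi)&=\lim_m\mcL_m^n\cdot D=\la\mcL^n\ra\cdot D\\
&=\sum_{E\subset\mcY_0}b_E\left(\la\mcL^n\ra\cdot E\right)f(x_E)
=\sum_{i=1}^Ib_i\left(\la\mcL^n\ra\cdot E_i\right)f(x_i).
\end{align*}
Model functions are dense in $C^0(X^\NA)$, so \eqref{eq-MA} follows.
\end{proof}

For (ii) we also need the energy.

\begin{prop}\label{prop-E}
We have $\lim_m\mcL_m^{n+1}=\vol(\mcL)=\la\mcL^n\ra\cdot\mcL$.
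\end{prop}

\begin{proof}
Put $\lambda=\la\mcL^n\ra\cdot\mcL$. For $D=r\mcL$, formula \eqref{eq-count} reads
\[
h^0((k+r)\mcL)-h^0(k\mcL)=r\lambda\,k^n/n!+o(k^n).
\]
Summing over multiples of $r$ gives $h^0(k\mcL)=\lambda\,k^{n+1}/(n+1)!+o(k^{n+1})$, so $\vol(\mcL)=\lambda$. For fixed $m$ and divisible $k$, \eqref{eq-free} and \eqref{eq-squeeze} give
\[
h^0(k\mcL_m)\le h^0(k\mcL)=h^0(k\mcL_k)\le h^0(k\mcP_m).
\]
By asymptotic Riemann-Roch, $\mcL_m^{n+1}\le\lambda\le\mcP_m^{n+1}=\mcL_m^{n+1}+(n+1)\epsilon_mL^n$. Now let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}.(ii)]
Let $\nu:\mcY\to\mcX$ be a resolution. By part (i), Corollary \ref{cor-exc} and (d),
\[
\bfH^\NA(\phi)=\sum_{E\subset\mcY_0}b_EA_X(x_E)\,\la\mcL^n\ra\cdot E=\la\mcL^n\ra\cdot\left(K^{\log}_{\mcY/\bP^1}-K_X\right).
\]
By (b) and Propositions \ref{prop-count} and \ref{prop-E},
\[
\bfR^\NA(\phi)=\la\mcL^n\ra\cdot K_X,\qquad \bfE^\NA(\phi)=\frac1{n+1}\la\mcL^n\ra\cdot\mcL .
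\]
Adding these as in (c) gives \eqref{eq-M} with $K^{\log}_{\mcY/\bP^1}$ in place of $K^{\log}_{\mcX/\bP^1}$. Since $\nu_*K^{\log}_{\mcY/\bP^1}=K^{\log}_{\mcX/\bP^1}$, Corollary \ref{cor-exc} finishes the proof.
\end{proof}

\section{Restricted volumes and augmented base loci}\label{sec-res}

This section is not needed for Theorem \ref{thm-main}. Proposition \ref{prop-E} recovers, for big models, Fujita's theorem and the orthogonality relation of \cite{BDPP13}. The cases of \cite[Theorem B]{BFJ09} and \cite[Theorem C]{ELMNP09} used in \cite{Li21} are recovered just as quickly.

Let $E$ be a prime divisor on a resolution $\mcY$. The restricted volume $\vol_{\mcY|E}(\mcL)$ is the upper limit of $n!\,k^{-n}$ times the rank of $H^0(\mcY,k\mcL)\to H^0(E,k\mcL|_E)$. The augmented base locus $\bfB_+(\mcL)\subset\mcY$ is the intersection of the supports of all effective $\bQ$-divisors $N$ with $\mcL-N$ ample.

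\begin{cor}
We have $\vol_{\mcY|E}(\mcL)=\la\mcL^n\ra\cdot E$, and this number vanishes if $E\subseteq\bfB_+(\mcL)$.
\end{cor}

\begin{proof}
The first claim is \eqref{eq-count} for $D=-E$. Suppose $E\subseteq\bfB_+(\mcL)$ and let $H$ be ample on $\mcY$. Every member of $|k\mcL-H|$ contains $E$, so $h^0(k\mcL-H-E)=h^0(k\mcL-H)$. Now compare \eqref{eq-count} for $D=-H-E$ and for $D=-H$.
\end{proof}

\appendix

\section{Uniform convergence of the metrics $\phi_m$}\label{sec-app}

For completeness we recall why $\phi_m\to\phi$ uniformly. The argument is that of Boucksom-Favre-Jonsson \cite{BFJ16}, and it goes back to \cite{DEL00}.

Work on a resolution $\mcY$, keep the notation $\fb_m$ for the base ideals there, and let $\cJ_m=\cJ(\|m\mcL\|)$ be the asymptotic multiplier ideals. We use two of their standard properties \cite[sections 11.1--11.2]{Laz04}. First, $\fb_k^m\subseteq\fb_{km}\subseteq\cJ_m^k$. Second, there is a line bundle $G$ on $\mcY$ such that $\mcO_\mcY(m\mcL+G)\otimes\cJ_m$ is globally generated for all $m$.

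Over $\bC^*$ the bundle $G$ is pulled back from $X$, and $L$ is ample. So for some multiple $m_0$ of $r$, the relative base ideal of $m_0\mcL-G$ is trivial over $\bC^*$. Over $\bC$ it therefore contains a power $t^c$ of the coordinate $t$. Multiplying sections gives $t^c\cJ_m\subseteq\fb_{m+m_0}$ over $\bC$, and hence $t^{ck}\fb_k^m\subseteq\fb_{m+m_0}^k$. In terms of divisors,
\[
(m+m_0)F_{m+m_0}\le mF_k+c\,\mcX_0\le(m+m_0)F_k+c\,\mcX_0\qquad\text{for all }k,m .
\]
Thus $\phi_k\le\phi_m+c/m$ for all $k$ and all $m>m_0$, and so $0\le\phi-\phi_m\le c/m$.

\end{document}
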